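\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sW}{\mathsf W}
\newcommand{\wt}{\widetilde}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
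\newcommand{\step}[2]{\medskip\noindent{\it Step #1.} (#2)\quad}

\title{Global Solvability and State Feedback for Leader-Follower\\
Stochastic Differential Games with Asymmetric Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Wang and Xiong gave a feedback form for the open-loop equilibrium of a
linear-quadratic leader-follower stochastic differential game with asymmetric
information, assuming that a system of Riccati equations is solvable. We derive a
corrected system and prove that, under the standard definiteness conditions, it is
uniquely solvable on every horizon, in every dimension, with both controls in the
diffusion. For indefinite weights we give a necessary and sufficient condition. If
each player observes some of the driving Brownian motions, the system consists of at
most four matrix equations; this covers Yong's full-information game with
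deterministic coefficients. If the follower observes a Gaussian signal in noise, it
consists of one matrix equation and one operator equation. In that case no
finite-dimensional linear filter gives the equilibrium in general, but matrix
truncations converge to it geometrically.
\end{abstract}

\section{Introduction}

In what follows, $\top$ denotes transposition and $\la\cdot,\cdot\ra$ the inner
product of the space in use. We write $\|\cdot\|$ for $L^2$ norms and operator norms.
The notation $M\gg0$ means that $M\ge\delta I$ for some $\delta>0$, uniformly in
time. An invertible operator always has a bounded inverse. The constant $c$ may
change from line to line, but never depends on the initial time. Time arguments are
often dropped.

\subsection{Motivation}

Shi, Wang and Xiong \cite{SWX16} considered the system
\begin{equation}\label{swx}
\left\{\begin{aligned}
dx&=(Ax+B_1u_1+B_2u_2)dt+(Cx+D_1u_1+D_2u_2)dW+\wt C\,d\wt W,\\
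d\wt x&=C_1\wt x\,dt+C_2\,dW+C_3\,d\wt W,\qquad dY=h^\top\wt x\,dt+d\wt W .
\end{aligned}\right.
\end{equation}
The leader chooses $u_2$ with full information, the follower chooses $u_1$ knowing
only $Y$, and each minimizes a quadratic cost. Theorem 3.2 of \cite{SWX16} writes the
open-loop Stackelberg equilibrium in feedback form. It assumes that a Riccati system
has a solution and that two matrices built from that solution are invertible. Whether
these assumptions hold was left open. Two examples show that the system has to be
changed before this question can be settled. In both, the leader has no influence on
the state.

\medskip\noindent{\it Example 1.1:} (Unobserved Multiplicative Noise)
Let $h=0$, $dx=u_1dt+x\,dW$ and $x(0)=x_0\ne0$. Let the follower minimize
$\frac12\E[\int_0^Tu_1^2dt+x(T)^2]$. Theorem 3.1 of \cite{SWX16}, on which Theorem
3.2 rests, gives $P_1\equiv1$ and $u_1(t)=-x_0e^{-t}$. Among deterministic controls,
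the gradient of the cost is the continuous function
\[
t\mapsto u_1(t)+e^{T-t}x_0+\int_0^Te^{T-\max(s,t)}u_1(s)\,ds .
\]
For the proposed control its value at $t=0$ is $x_0(\cosh T-1)\neq0$, so that control
is not optimal. The cause is that the auxiliary backward equation of \cite{SWX16} has
no $dW$ term, although its driver depends on $x$.

\medskip\noindent{\it Example 1.2:} (Tracking under Noisy Observation) Let
\[
dx_1=x_1\,dW+d\wt W,\qquad dx_2=u_1\,dt,\qquad x(0)=0,\qquad dY=W\,dt+d\wt W,
\]
and let the follower minimize $\frac12\E[\int_0^Tu_1^2dt+(x_1(T)-x_2(T))^2]$. Write
$\hat x_1(t)=\E[x_1(t)|\cF^Y_t]$. The optimality condition is
$u_1(t)=\E[x_1(T)-x_2(T)|\cF^Y_t]$. So $u_1$ is a martingale, and
\begin{equation}\label{track}
u_1^*(t)=\frac{\hat x_1(t)-x_2(t)}{1+T-t}.
\end{equation}
The filter of \cite{SWX16} omits the conditional covariance of $x$ and $\wt x$. We
show in Subsection 3.3 that no finite-dimensional linear filter produces
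\eqref{track}.

\subsection{Problem Formulation}

Fix $T>0$. Let $(W_1,\dots,W_d)$ be a standard Brownian motion with augmented
filtration $(\cF_t)$. The state $x\in\R^n$ and the costs are
\begin{gather}
dx=(Ax+B_1u_1+B_2u_2)ds+\sum_{j=1}^d(C_jx+D_{1j}u_1+D_{2j}u_2)dW_j,
\qquad x(t)=x_0,\label{state}\\
J_i^t(x_0;u_1,u_2)=\frac12\E\Big[\int_t^T\big(\la Q_ix,x\ra+\la N_iu_i,u_i\ra\big)ds
+\la G_ix(T),x(T)\ra\Big],\qquad i=1,2.\label{cost}
\end{gather}
All coefficients are deterministic, measurable and bounded, and $Q_i,N_i,G_i$ are
symmetric. Additive noise is included by appending to $x$ a coordinate equal to $1$.

Player 1 is the follower and player 2 the leader. Player $i$ has a filtration
$\cG^i_s\subseteq\cF_s$. His admissible set $\cU_i^t$ consists of the
square-integrable, $\cG^i$-progressive, $\R^{m_i}$-valued processes on $[t,T]$. We
treat two information structures.

\head{(B) Brownian information.} $\cG^i$ is generated by $W_j$, $j\in\cI_i$, where
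$\cI_1,\cI_2\subseteq\{1,\dots,d\}$ are arbitrary.

\head{(N) Noisy observation.} $\cG^2=\cF$, and $\cG^1$ is generated by $Y_j$,
$j\in\cO$, where $\emptyset\ne\cO\subsetneq\{1,\dots,d\}$ and
\[
d\theta=A_0\theta\,dt+\sum_{j=1}^dg_j\,dW_j,\qquad
dY_j=\la h_j,\theta\ra dt+dW_j\quad(j\in\cO).
\]
Here $\theta(0)\in\R^\ell$ is deterministic, $Y(0)=0$, and $D_{1j}=D_{2j}=0$ for
$j\in\cO$.

\medskip
Model \eqref{swx} is the case $d=2$, $\cO=\{2\}$ of (N).

\head{Problem of the follower.} Given $u_2\in\cU_2^0$, minimize
$J_1^0(x_0;\cdot,u_2)$ over $\cU_1^0$.

\head{Problem of the leader.} Minimize $J_2^0(x_0;u_1[u_2],u_2)$ over $\cU_2^0$,
where $u_1[u_2]$ is the follower's best response.

\medskip
If $u_2^*$ solves the leader's problem, then $(u_1[u_2^*],u_2^*)$ is an
{\it open-loop Stackelberg equilibrium}. We assume throughout:

\head{(A1.1)} {\it There is $\delta>0$ such that $J_1^0(0;u_1,0)\ge\delta\|u_1\|^2$
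for all $u_1\in\cU_1^0$.}

\medskip
This holds if $Q_1\geq0$, $G_1\ge0$ and $N_1\gg0$. The standard condition for the
leader, which we assume only where stated, is:

\head{(A1.2)} {\it $Q_2\ge0$, $G_2\ge0$ and $N_2\gg0$.}

\subsection{Literature Review and Contributions of This Paper}

Yong \cite{Yong02} studied the linear-quadratic (LQ) game with full information. He
doubled the state and reduced the feedback representation to a Riccati equation,
which he solved in special cases. Freiling, Jank and Lee \cite{FJL01} treated
deterministic games. Bensoussan, Chen and Sethi \cite{BCS15} solved the Riccati
equation, under additional assumptions, when the diffusion contains no control. Sun,
Wang and Wen \cite{SWW23} treated zero-sum games, and Hu, Ji and Xue \cite{HJX19} gave
another decoupling of forward-backward LQ problems. In 2026, L\"u, Ma and Wang
\cite{LMW26} recorded that solvability of the open-loop Riccati equation was still
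known only in very special cases. Recent papers assume it \cite{CS26}, or characterize
the equilibrium without Riccati equations \cite{YXW26}.

For overlapping information, Shi, Wang and Xiong \cite{SWX20} treated
control-independent diffusions and left general solvability open, as did Si and Shi
\cite{SS24}. Li, Marelli, Fu and Zhang \cite{LMFZ22} studied nested observations in
the linear Gaussian setting.

Our contributions are as follows.
(i) Under (B), we obtain the feedback form from at most four matrix Riccati equations.
We give a necessary and sufficient condition for their solvability, and (A1.2)
implies it (Theorem 3.1).
(ii) Under (N), we obtain the feedback form from one matrix and one operator Riccati
equation. These are solvable exactly when the Hessian of the leader's problem is
invertible (Theorem 3.2). So for model \eqref{swx} with standard weights, no
solvability or invertibility hypothesis remains.
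(iii) The operator equation can be truncated with geometric error, but in general
no finite-dimensional linear filter is exact (Theorem 3.2 and Proposition 3.1).

Several ingredients are borrowed. The doubled state is that of \cite{Yong02}.
Carrying a Lagrange multiplier as a state of a saddle-point problem is also the idea
of Marcet and Marimon \cite{MM19}. Riccati solvability was derived from uniform
convexity by Sun, Li and Yong \cite{SLY16}, and from uniform convexity-concavity by
Sun \cite{Sun21}. We follow the same plan of a priori bounds and local continuation,
but use only invertibility of the Hessian. Splitting the state orthogonally, with one
Riccati equation for each part, is familiar from mean-field control \cite{Yong13};
see \cite{LWXZ24} for partial information. For Wick polynomials we refer to
\cite{Janson97}. The mere existence of an equilibrium under (A1.1) and (A1.2) is an
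elementary Hilbert space fact, and we do not claim it as new.

Section 2 turns the game into a single indefinite LQ problem. Section 3 solves the
resulting Riccati equations, and Section 4 concludes.

\section{Optimality Conditions for Stackelberg Equilibrium}

\subsection{The Follower's Problem}

Let $M^i$ be the operator of the quadratic form $2J_i^t(0;\cdot,\cdot)$ on
$\cU_1^t\times\cU_2^t$, with blocks $M^i_{ab}$. These operators are bounded uniformly
in $t$. A control on $[t,T]$ can be extended by zero to $[0,T]$, so (A1.1) gives
$M^1_{11}\ge2\delta$ for every $t$. Hence the follower has a unique best response,
characterized by $\nabla_{u_1}J_1^t=0$. It is affine in $u_2$, with linear part
$\Upsilon_t=-(M^1_{11})^{-1}M^1_{12}$.

\subsection{The Leader's Problem}

After the response is substituted, the leader's cost is quadratic in $u_2$. Its
Hessian $H_t$ is given by $\la H_tu_2,u_2\ra=2J_2^t(0;\Upsilon_tu_2,u_2)$. The
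following condition will turn out to be equivalent to Riccati solvability.

\head{(A2.1)} {\it $H_t$ is invertible for every $t\in[0,T)$, and
$\sup_t\|H_t^{-1}\|<\infty$.}

\medskip
Under (A1.2) we have $H_t\gg0$ uniformly in $t$, so (A2.1) holds.

We attach a multiplier $v\in\cU_1^t$ to the constraint $\nabla_{u_1}J_1^t=0$. Put
$w=(u_1,v,u_2)\in\cW_t:=\cU_1^t\times\cU_1^t\times\cU_2^t$ and
\begin{gather*}
\bA=\begin{pmatrix}A&0\\0&A\end{pmatrix},\quad
\bB=\begin{pmatrix}B_1&0&B_2\\0&B_1&0\end{pmatrix},\quad
\bC_j=\begin{pmatrix}C_j&0\\0&C_j\end{pmatrix},\quad
\bD_j=\begin{pmatrix}D_{1j}&0&D_{2j}\\0&D_{1j}&0\end{pmatrix},\\
\bQ=\begin{pmatrix}Q_2&Q_1\\Q_1&0\end{pmatrix},\quad
\bG=\begin{pmatrix}G_2&G_1\\G_1&0\end{pmatrix},\quad
\bN=\begin{pmatrix}0&N_1&0\\N_1&0&0\\0&0&N_2\end{pmatrix},\quad
X_0=\begin{pmatrix}x_0\\0\end{pmatrix}.
\end{gather*}
For $\zeta\in L^2(\cF_t;\R^{2n})$ define
\begin{gather}
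dX=(\bA X+\bB w)ds+\sum_j(\bC_jX+\bD_jw)dW_j,\qquad X(t)=\zeta,\label{X}\\
L^t(\zeta;w)=\E\Big[\int_t^T\big(\la\bQ X,X\ra+\la\bN w,w\ra\big)ds
+\la\bG X(T),X(T)\ra\Big].\label{L}
\end{gather}
When $\zeta=X_0$, the first half of $X$ is $x$, and the second half is the derivative
of $x$ with respect to $u_1$ in the direction $v$. Therefore
\begin{equation}\label{lag}
\tfrac12L^t(X_0;w)=J_2^t(x_0;u_1,u_2)+\la\nabla_{u_1}J_1^t(x_0;u_1,u_2),v\ra .
\end{equation}
Let $\cM_t$ be the self-adjoint operator of the form $L^t(0;\cdot)$ on $\cW_t$. We
shall use repeatedly that, for an invertible self-adjoint $\cM$,
\begin{equation}\label{value}
w\mapsto a+2\la\lambda,w\ra+\la\cM w,w\ra\ \text{ has a unique stationary point, with
value }\ a-\la\cM^{-1}\lambda,\lambda\ra .
\end{equation}

\head{Proposition 2.1} {\it
(i) $\cM_t$ is invertible if and only if $H_t$ is. Condition (A2.1) holds if and only
if $\sup_t\|\cM_t^{-1}\|<\infty$.

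(ii) Let $H_0$ be invertible, and let $w^*=(u_1^*,v^*,u_2^*)$ be the stationary point
of $L^0(X_0;\cdot)$. If $H_0\ge0$, then $(u_1^*,u_2^*)$ is the unique equilibrium, and
the leader's cost is $\frac12L^0(X_0;w^*)$. Otherwise there is no equilibrium.}

\medskip\noindent{\it Proof.} Change variables from $(u_1,v,u_2)$ to $(a,b,u_2)$ by
\[
u_1=a+\Upsilon_tu_2,\qquad
v=b-(M^1_{11})^{-1}\big[\tfrac12M^2_{11}a+(M^2_{11}\Upsilon_t+M^2_{12})u_2\big].
\]
This map and its inverse are bounded uniformly in $t$. By \eqref{lag},
$\la\cM_tw,w\ra=\la H_tu_2,u_2\ra+2\la M^1_{11}a,b\ra$, which proves (i).

For (ii), stationarity of \eqref{lag} in $v$ says that $u_1^*$ is the best response to
$u_2^*$. Stationarity in $u_1$ gives $v^*=-(M^1_{11})^{-1}\nabla_{u_1}J_2^0$.
Stationarity in $u_2$ then reads
$\nabla_{u_2}J_2^0+\Upsilon_0^*\nabla_{u_1}J_2^0=0$. Thus $u_2^*$ is the unique
critical point of the leader's cost. It is the minimum if $H_0\ge0$. Otherwise the
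cost is unbounded below. \quad$\Box$

\medskip
When the players share a source of randomness that the controls do not multiply, it is
enough to check time $0$.

\head{Proposition 2.2} {\it Suppose that (N) holds, or that (B) holds and
$D_{1j}=D_{2j}=0$ for some $j\in\cI_1\cap\cI_2$. If $H_0$ is invertible, then (A2.1)
holds.}

\medskip\noindent{\it Proof.} Under (N) fix $j\in\cO$; under (B) put $Y_j=W_j$. Fix
$t>0$ and $w\in\cW_t$, and let
$\chi_\varepsilon=\operatorname{sgn}(Y_j(t)-Y_j(t-\varepsilon))$. Both players know
$\chi_\varepsilon$ at time $t$. Multiplication by it is an isometry of $\cW_t$ that
commutes with $\cM_t$. Define $y\in L^2(\cF_t;\R^{2n})$ by requiring the cross term of
$L^t(\zeta;w)$ to be $2\E\la y,\zeta\ra$. Extend $\chi_\varepsilon w$ by zero to
$[0,T]$. For $w'\in\cW_0$ with state $X'$, $X'(0)=0$, we have
\[
\la\cM_0(\chi_\varepsilon w),w'\ra=\la\chi_\varepsilon\cM_tw,w'|_{[t,T]}\ra
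+\E\la\chi_\varepsilon y,X'(t)\ra .
\]
We claim that the last term tends to $0$ as $\varepsilon\downarrow0$, uniformly over
$\|w'\|\le1$. Since $\sup_s\|X'(s)\|\le c$, we may assume by density that $y$ is
bounded and $\cF_{t-\varepsilon}$-measurable for all small $\varepsilon$. We may also
replace $\chi_\varepsilon$ by $\operatorname{sgn}(W_j(t)-W_j(t-\varepsilon))$, since
the two agree with probability tending to one. The latter equals
$\int_{t-\varepsilon}^tZ\,dW_j$ for some $Z$ with $\|Z\|=1$. Now expand $X'(t)$ by
\eqref{X} on $[t-\varepsilon,t]$. The initial value contributes $0$, and the drift
contributes $O(\sqrt\varepsilon)$. Because $\bD_j=0$, the martingale part contributes
$\E\int_{t-\varepsilon}^tZ\la y,\bC_jX'\ra ds=O(\sqrt\varepsilon)$. This proves the
claim.

It follows that $\|\cM_tw\|\ge\|w\|/\|\cM_0^{-1}\|$. Since $\cM_t$ is self-adjoint,
Proposition 2.1 completes the proof. \quad$\Box$

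\section{Riccati Equations and State Feedback}

For $K\subseteq\{1,2\}$, let $\iota_K$ be the matrix that embeds in $\R^{2m_1+m_2}$
the coordinates of $w$ belonging to the players in $K$. Both $u_1$ and $v$ belong to
player 1.

\subsection{The LQ Game with Brownian Information}

We assume (B) and proceed in three steps.

\step{1}{Decomposition of the state}
The projections $\E_i=\E[\,\cdot\,|\cG^i_T]$ commute. On $\cF_s$-measurable variables,
$\E_i$ coincides with $\E[\,\cdot\,|\cG^i_s]$. Put
\[
\Pi_K=\prod_{i\in K}\E_i\prod_{i\notin K}(1-\E_i),\qquad a_j=\{i:j\in\cI_i\}.
\]
The $\Pi_K$ are mutually orthogonal projections with sum $1$. Also
$\E_i\int\sigma\,dW_j$ equals $\int\E_i\sigma\,dW_j$ if $i\in a_j$, and vanishes
otherwise. Hence
\begin{equation}\label{proj}
\Pi_K\int\sigma\,dW_j=\sum_{K':\,K'\cap a_j=K}\int\Pi_{K'}\sigma\,dW_j .
\end{equation}
Let $\cK$ be the family of sets $\bigcap_{j\in\cI}a_j$ with
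$\cI\subseteq\{1,\dots,d\}$, the empty intersection being $\{1,2\}$. By \eqref{proj}
and the chaos expansion, $\Pi_K=0$ for $K\notin\cK$. For $K=\bigcap_{j\in\cI}a_j$ and
$s>0$, the variable $\chi_K(s)=\prod_{j\in\cI}(W_j(s)/\sqrt s)$ is a unit vector in
the range of $\Pi_K$.

A square-integrable adapted process $w$ is admissible exactly when each $\Pi_Kw$ has
the form $\iota_Kw_K$. The components $X_K=\Pi_KX$ satisfy
\begin{equation}\label{XK}
dX_K=(\bA X_K+\bB\iota_Kw_K)ds
+\sum_j\sum_{K'\cap a_j=K}(\bC_jX_{K'}+\bD_j\iota_{K'}w_{K'})dW_j .
\end{equation}

\step{2}{Completion of squares}
Consider, for $K\in\cK$,
\begin{equation}\label{ricB}
\left\{\begin{aligned}
&\dot P_K+P_K\bA+\bA^\top P_K+\sum_j\bC_j^\top P_{K\cap a_j}\bC_j+\bQ
-S_K^\top R_K^{-1}S_K=0,\qquad P_K(T)=\bG,\\
&R_K=\iota_K^\top\Big(\bN+\sum_j\bD_j^\top P_{K\cap a_j}\bD_j\Big)\iota_K,\qquad
S_K=\iota_K^\top\Big(\bB^\top P_K+\sum_j\bD_j^\top P_{K\cap a_j}\bC_j\Big).
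\end{aligned}\right.
\end{equation}
For $K=\emptyset$ the quadratic term is absent. We call a solution {\it regular} if it
is symmetric and absolutely continuous and each $R_K^{-1}$ is essentially bounded.

Suppose that a regular solution exists on $[t,T]$. Put
$\eta_K=w_K+R_K^{-1}S_KX_K$ and $\eta=\sum_K\iota_K\eta_K\in\cW_t$. Apply It\^o's
formula to $\sum_K\la P_KX_K,X_K\ra$. Terms with different indices $K'$ in \eqref{XK}
are orthogonal, so
\begin{equation}\label{sqB}
L^t(\zeta;w)=\sum_K\E\la P_K(t)\Pi_K\zeta,\Pi_K\zeta\ra
+\sum_K\E\int_t^T\la R_K\eta_K,\eta_K\ra ds .
\end{equation}
For fixed $\zeta$, the map $w\mapsto\eta$ is an affine bijection of $\cW_t$. Indeed,
expressing $w$ in \eqref{X} through $\eta$ and $X$ gives a linear equation whose
coefficients are bounded operators on $L^2$, and Picard iteration solves it. The
linear parts of the map and of its inverse are bounded uniformly in the initial time.
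Two facts follow: $\eta=0$ is the stationary point of $L^t(\zeta;\cdot)$, and a
regular solution on $[0,T]$ forces $\sup_t\|\cM_t^{-1}\|<\infty$.

\step{3}{Global solvability}
Conversely, suppose that $\|\cM_tw\|\ge\delta_0\|w\|$ for all $t\in(0,T)$, with
$\delta_0>0$. Let a regular solution be given on $[\tau,T]$, where $0<\tau\le T$. For
$\tau=T$ this just means $P_K(T)=\bG$. We extend it to the left by an amount that does
not depend on $\tau$.

First take $\zeta=\chi_K(\tau)y$ with $y\in\R^{2n}$. By \eqref{sqB}, the stationary
value of $L^\tau(\zeta;\cdot)$ is $\la P_K(\tau)y,y\ra$. By \eqref{value},
\begin{equation}\label{bound}
|P_K(\tau)|\le c .
\end{equation}
The same identity shows that regular solutions are unique.

Next we bound $R_K^{-1}$ to the left of $\tau$. Let $s=\tau-\varepsilon>0$. On
admissible controls on $[s,\tau]$, with $X(s)=0$, define a self-adjoint operator
$\cM'$ by
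\[
\la\cM'w,w\ra=\E\int_s^\tau\big(\la\bQ X,X\ra+\la\bN w,w\ra\big)dr
+\sum_K\E\la P_K(\tau)X_K(\tau),X_K(\tau)\ra .
\]
Extend $w$ to $\bar w\in\cW_s$ by taking $\eta=0$ on $[\tau,T]$. Polarizing
\eqref{sqB} at time $\tau$ shows that $\cM_s\bar w$ equals $\cM'w$ on $[s,\tau]$ and
vanishes afterwards. Therefore
\begin{equation}\label{lower}
\|\cM'w\|=\|\cM_s\bar w\|\ge\delta_0\|\bar w\|\ge\delta_0\|w\| .
\end{equation}
On the other hand, the usual estimates for \eqref{X} give
\[
\sup_{r\in[s,\tau]}\|X(r)\|\le c\|w\|,\qquad
\Big\|X(\tau)-\sum_j\int_s^\tau\bD_jw\,dW_j\Big\|\le c\sqrt\varepsilon\,\|w\| .
\]
Let $R_K^\tau(r)$ be $R_K(r)$ with every $P_{K'}$ frozen at time $\tau$. By
\eqref{proj}, \eqref{bound} and the It\^o isometry,
\[
\Big|\la\cM'w,w\ra-\sum_K\E\int_s^\tau\la R^\tau_Kw_K,w_K\ra dr\Big|
\le c\sqrt\varepsilon\,\|w\|^2 .
\]
Both forms are symmetric, so their operators differ in norm by at most
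$c\sqrt\varepsilon$. Choose $\varepsilon_0$ with
$c\sqrt{\varepsilon_0}\le\delta_0/2$. Test \eqref{lower} with
$w(r)=\chi_K(r)\iota_K\omega(r)$, where $\omega$ is deterministic. This gives
\[
|R_K^\tau(r)^{-1}|\le2/\delta_0\qquad\text{for a.e. }r\in[(\tau-\varepsilon_0)^+,\tau].
\]

On this interval, and on a ball of fixed radius around $(P_K(\tau))_K$, we therefore
have $|R_K^{-1}|\le4/\delta_0$. There the vector field of \eqref{ricB} is bounded and
Lipschitz, with constants independent of $\tau$. Picard iteration extends the regular
solution by a fixed amount, or down to $0$. Finitely many such extensions reach $0$.

\medskip
Together with Proposition 2.1, these steps prove the following theorem.

\head{Theorem 3.1} {\it Assume (B) and (A1.1). System \eqref{ricB} has a regular
solution on $[0,T]$ if and only if (A2.1) holds, and the solution is then unique.

If (A2.1) holds and $H_0\ge0$, in particular under (A1.2), the game has a unique
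open-loop Stackelberg equilibrium. It is given by
\begin{equation}\label{fbB}
(u_1^*,v^*,u_2^*)=-\sum_{K\in\cK}\iota_KR_K^{-1}S_KX_K^* .
\end{equation}
Here $(X_K^*)$ solves \eqref{XK} with $w_K=-R_K^{-1}S_KX_K^*$, with
$X^*_{\{1,2\}}(0)=X_0$, and with all other initial values zero. The leader's cost is
$\frac12\la P_{\{1,2\}}(0)X_0,X_0\ra$.}

\head{Remark 3.1} The equations \eqref{XK} with $K\ni i$ form a closed system driven
by $W_j$, $j\in\cI_i$. So each player can implement \eqref{fbB}. If the leader is
fully informed and the follower is not, there are two Riccati equations, and the
components are $\hat X=\E[X|\cG^1_s]$ and $X-\hat X$.

\head{Remark 3.2} Under full information \eqref{ricB} is a single equation for a
matrix $P$. Let $d=1$ and $N_2\gg0$, and let $P_1$ solve the follower's own Riccati
equation. The change of adjoint variables in \cite{Yong02} amounts, up to signs, to
writing $P=\mathcal P+\bar P$ with
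$\bar P=\big(\begin{smallmatrix}0&P_1\\P_1&0\end{smallmatrix}\big)$. The matrix
$\bar N=\bN+\bD_1^\top\bar P\bD_1$ has a bounded inverse. Hence regularity is
equivalent to bounded invertibility of $I+\mathcal P\bD_1\bar N^{-1}\bD_1^\top$.
Conditions of this type are hypotheses in \cite{Yong02,SWX16}; here they are
conclusions.

\head{Remark 3.3} Under (B), condition (A2.1) cannot always be reduced to $t=0$. Take
$\cI_2=\emptyset$, $dx=(u_1+u_2)dt$, $Q_1=Q_2=0$, $N_1=N_2=G_1=1$, $G_2=-5$ and $T=4$.
With $\tau=T-t$, the operator $H_t$ is the identity on functions of mean zero. On
constants it has the eigenvalue $1-5\tau/(1+\tau)^2$. So $H_0\gg0$ and the equilibrium
is unique. But $H_t$ is singular at $\tau=(3\pm\sqrt5)/2$, so \eqref{ricB} has no
regular solution on $[0,T]$.

\subsection{The LQ Game with Noisy Observation}

We now assume (N) and write $\cG=\cG^1$. The difficulty is that $\E[X|\cG_t]$ does not
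satisfy a closed equation. We therefore filter the products of $X$ with all Wick
polynomials of the Kalman error.

\step{1}{The Kalman error and its Wick polynomials}
We recall the Kalman--Bucy theorem \cite[Chapter 10]{LS77}. The error
$e=\theta-\E[\theta|\cG_t]$ is centered Gaussian and independent of $\cG_t$, with
covariance $\Lambda(t)$. The innovations $d\nu_j=dW_j+\la h_j,e\ra dt$, $j\in\cO$, are
independent $\cG$-Brownian motions that generate $\cG$. Moreover
\begin{equation}\label{kal}
de=A_ee\,dt+\sum_j\gamma_j\,dW_j,\qquad
\dot\Lambda=A_e\Lambda+\Lambda A_e^\top+\sum_j\gamma_j\gamma_j^\top,\qquad
\gamma_j=-\Lambda h_j\quad(j\in\cO).
\end{equation}
Here $\Lambda(0)=0$, $A_e=A_0-\sum_{j\in\cO}(g_j+\Lambda h_j)h_j^\top$, and
$\gamma_j=g_j$ for $j\notin\cO$.

We first choose good coordinates for $e$. Put $V=\sum_{j\in\cO}h_jh_j^\top$ and
consider
\[
\dot Z=(A_e+\Lambda V)Z+Z(A_e+\Lambda V)^\top+ZVZ+\varepsilon I,\qquad
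Z(0)=\varepsilon I .
\]
For $\varepsilon=0$ the solution is $0$. So for small $\varepsilon>0$ it exists on
$[0,T]$, and it is positive definite. The matrix $\bar\Lambda=\Lambda+Z$ satisfies
\[
\dot{\bar\Lambda}\ge A_e\bar\Lambda+\bar\Lambda A_e^\top+\bar\Lambda V\bar\Lambda
+\varepsilon I .
\]
With $U=\bar\Lambda^{1/2}$, replace $e,h_j,\gamma_j,A_e,\Lambda$ by $U^{-1}e$, $Uh_j$,
$U^{-1}\gamma_j$, $U^{-1}(A_eU-\dot U)$, $U^{-1}\Lambda U^{-1}$, respectively. This
preserves \eqref{kal} and the innovations. In the new coordinates there are $\rho<1$
and $\kappa>0$ such that
\begin{equation}\label{norm}
\Lambda\le\rho I,\qquad A_e+A_e^\top+\sum_{j\in\cO}h_jh_j^\top\le-\kappa I .
\end{equation}

Let $\fh$ be the Hilbert space of power series $f=\sum_\alpha f_\alpha z^\alpha$ in
$z\in\R^\ell$, with $|f|^2=\sum\alpha!\,|f_\alpha|^2$. The coefficients are vectors of
the dimension required by the context. In $\fh$, the operator $\partial/\partial z_i$
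is adjoint to multiplication by $z_i$. Let $\fh_1$ be the subspace on which
$|\nabla f|^2=\sum|\alpha|\,\alpha!\,|f_\alpha|^2$ is finite, and let $\fh_{-1}$ be its
dual. Let $\pi_k$ be the projection onto polynomials of degree at most $k$.

Define the Wick polynomials ${:}e^\alpha{:}$ and the operator $\sW=\sW(t)$ by
\[
\mathcal E(t,z)=\exp\big(\la z,e\ra-\tfrac12\la\Lambda z,z\ra\big)
=\sum_\alpha\frac{z^\alpha}{\alpha!}\,{:}e^\alpha{:}\,,\qquad
\sW f=\sum_\alpha f_\alpha\,{:}e^\alpha{:}\,.
\]
We regard $\sW$ as a map from $L^2(\cG_t;\fh)$ to $L^2(\cF_t)$. Since
$\E[\mathcal E(t,z)\mathcal E(t,z')]=e^{\la\Lambda z,z'\ra}$, we have
\[
(\sW^*\zeta)(z)=\E[\zeta\,\mathcal E(t,z)|\cG_t],\qquad
(\sW^*\sW f)(z)=f(\Lambda z).
\]
On homogeneous polynomials of degree $k$, the last operator is $\Lambda^{\otimes k}$.
Hence \eqref{norm} gives
\begin{equation}\label{decay}
\|(\pi_k-\pi_{k-1})\sW^*\zeta\|^2\le\rho^k\|\zeta\|^2 .
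\end{equation}
In particular $\sW^*$ is bounded into $\fh_1$, even after multiplication by $z_i$, and
$\sW$ extends boundedly to $\fh_{-1}$.

\step{2}{The matrix Riccati equation and the filter}
Write $\iota=\iota_{\{2\}}$. Our first equation is
\begin{equation}\label{ricP}
\left\{\begin{aligned}
&\dot P+P\bA+\bA^\top P+\sum_j\bC_j^\top P\bC_j+\bQ-S^\top R^\flat S=0,\qquad P(T)=\bG,\\
&R=\bN+\sum_j\bD_j^\top P\bD_j,\qquad S=\bB^\top P+\sum_j\bD_j^\top P\bC_j,\qquad
R^\flat=\iota(\iota^\top R\iota)^{-1}\iota^\top .
\end{aligned}\right.
\end{equation}
Suppose that it has a symmetric solution on $[0,T]$ with $R^\flat$ bounded. Put
\[
\Theta=-R^\flat S,\qquad \wt S=S+R\Theta,\qquad \wt w=w-\Theta X .
\]
Only the $u_2$-rows of $\Theta$ are nonzero, and the leader is fully informed. So
$w\mapsto\wt w$ is an affine bijection of $\cW_t$, with bounds in both directions that
are uniform in $t$. It\^o's formula gives
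\begin{equation}\label{first}
L^t(\zeta;w)=\E\la P(t)\zeta,\zeta\ra
+\E\int_t^T\big(\la R\wt w,\wt w\ra+2\la\wt SX,\wt w\ra\big)ds .
\end{equation}
Since $\iota^\top\wt S=0$, the last term involves only the $\cG$-adapted components of
$\wt w$. In it we may thus replace $X$ by $\E[X|\cG_s]=\pi_0\xi$, where $\xi=\sW^*X$.

To find the equation for $\xi$ we use the filtering theorem of \cite{FKK72}; see also
\cite[Theorem 8.1]{LS77}. It states that if $d\varphi=a\,ds+\sum_jb_j\,dW_j$ and all
moments are bounded, then
\[
d\,\E[\varphi|\cG_s]=\E[a|\cG_s]ds
+\sum_{j\in\cO}\E[b_j+\varphi\la h_j,e\ra|\cG_s]\,d\nu_j .
\]
By \eqref{kal},
\[
d\mathcal E=\la A_e^\top z,\nabla_z\mathcal E\ra ds
+\mathcal E\sum_j\la\gamma_j,z\ra dW_j,\qquad
\la\gamma_j,z\ra\mathcal E+\la h_j,e\ra\mathcal E=\la h_j,\nabla_z\mathcal E\ra
\quad(j\in\cO).
\]
Let $\wt w$ be bounded and the initial state deterministic. Apply the theorem to each
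coefficient of $X\mathcal E$, and recall that $\bD_j=0$ for $j\in\cO$. We obtain
\begin{equation}\label{xi}
d\xi=(\sA\xi+\sB\sW^*\wt w)ds+\sum_{j\in\cO}\sC_j\xi\,d\nu_j,
\end{equation}
where
\begin{gather*}
\sA=\bA+\bB\Theta+\la A_e^\top z,\nabla\ra
+\sum_j\la\gamma_j,z\ra(\bC_j+\bD_j\Theta),\\
\sB=\bB+\sum_j\la\gamma_j,z\ra\bD_j,\qquad \sC_j=\bC_j+\la h_j,\nabla\ra .
\end{gather*}
By \eqref{decay} and density, \eqref{xi} holds for every $\wt w\in\cW_t$, and $\xi$ is
square-integrable in $\fh_1$.

The operators $\sA:\fh_1\to\fh_{-1}$ and $\sC_j:\fh_1\to\fh$ are bounded. We have
$\la z_i\partial_kf,f\ra=\la\partial_kf,\partial_if\ra$. So \eqref{norm} and Young's
inequality give
\begin{equation}\label{coer}
2\la\sA f,f\ra+\sum_{j\in\cO}|\sC_jf|^2\le-\frac\kappa2|\nabla f|^2+c|f|^2 .
\end{equation}
We may therefore use the variational theory of \cite{KR81}. For square-integrable,
$\cG$-adapted, $\fh$-valued data, the equation
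$d\xi=(\sA\xi+b)ds+\sum_{j\in\cO}(\sC_j\xi+b_j)d\nu_j$ has a unique solution that is
continuous in $\fh$ and square-integrable in $\fh_1$. It satisfies
\begin{equation}\label{energy}
\sup_{s\geq t}\|\xi(s)\|\le c\Big(\|\xi(t)\|+\|b\|+\sum_j\|b_j\|\Big).
\end{equation}
Let $\Phi(s,t)$ be the solution operator for $b=b_j=0$. For a polynomial $f$,
\eqref{energy} gives $\|\Phi(t',t)f-f\|\le c_f\sqrt{t'-t}$. By the flow property and
density, $t\mapsto\Phi(s,t)f$ is continuous in $L^2$ for every $f\in\fh$.

For $f\in\fh$, let $\xi$ solve \eqref{xi} with $\xi(t)=f$, and put
\[
\wt L^t(f;\wt w)=\E\int_t^T\big(\la R\wt w,\wt w\ra
+2\la\wt S\pi_0\xi,\wt w\ra\big)ds .
\]
Let $\wt\cM_t$ be the operator of $\wt L^t(0;\cdot)$. By \eqref{first},
\[
L^t(0;w)=\wt L^t(0;\wt w),\qquad
L^0(X_0;w)=\la P(0)X_0,X_0\ra+\wt L^0(X_0;\wt w),
\]
where $X_0$ is regarded as a constant series. In particular, $\wt\cM_t$ is invertible
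uniformly in $t$ if and only if $\cM_t$ is.

\step{3}{The operator Riccati equation}
Suppose also that $R^{-1}$ is bounded. For a bounded self-adjoint operator $\Delta$ on
$\fh$, define
\[
\Psi=\wt S\pi_0+\sB^*\Delta,\qquad
\sF=R^{-1}\pi_0+R^\flat\sW(1-\pi_0),\qquad \Xi=\sW^*\sF .
\]
Explicitly, $(\Xi f)(z)=R^{-1}f(0)+R^\flat(f(\Lambda z)-f(0))$. The operator $\Psi$ is
bounded from $\fh$ to $\fh_{-1}$. By \eqref{decay}, both
$\mathsf Q:=\Psi^*\Xi\Psi$ and $\sB\Xi\Psi$ are bounded on $\fh$. Our second equation
is
\begin{equation}\label{ricD}
\dot\Delta+\Delta\sA+\sA^*\Delta+\sum_{j\in\cO}\sC_j^*\Delta\sC_j-\Psi^*\Xi\Psi=0,
\qquad\Delta(T)=0 .
\end{equation}
We understand it in the mild sense:
\begin{equation}\label{mild}
\la\Delta(t)f,f\ra=-\E\int_t^T\la\mathsf Q(s)\Phi(s,t)f,\Phi(s,t)f\ra ds,
\qquad f\in\fh .
\end{equation}
We call $(P,\Delta)$ a {\it regular solution} if $R^\flat$ and $R^{-1}$ are
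essentially bounded and $\Delta$ is bounded, self-adjoint and weakly continuous.

Let such a $\Delta$ exist on $[t,T]$. Let $\xi$ solve \eqref{xi} with $\xi(t)=f$, and
put $b=\sB\sW^*\wt w$. By Duhamel's formula,
$\Phi(s,r)\xi(r)=\Phi(s,t)f+\int_t^r\Phi(s,r')b(r')dr'$. Differentiating in $r$ and
integrating from $t$ to $s$ gives
\[
\E\la\mathsf Q(s)\xi(s),\xi(s)\ra=\E\la\mathsf Q(s)\Phi(s,t)f,\Phi(s,t)f\ra
+2\int_t^s\E\la\mathsf Q(s)\Phi(s,r)\xi(r),\Phi(s,r)b(r)\ra dr .
\]
The increments of $\nu$ after $r$ are independent of $\cG_r$. So \eqref{mild} at time
$r$ extends, in expectation, to $\cG_r$-measurable arguments. Integrating over $s$, we
get
\[
\la\Delta(t)f,f\ra=-\E\int_t^T\big(\la\mathsf Q\xi,\xi\ra+2\la\Delta\xi,b\ra\big)ds .
\]
With $\psi=\Psi\xi$, this yields
\[
\wt L^t(f;\wt w)-\la\Delta(t)f,f\ra=\E\int_t^T\big(\la R\wt w,\wt w\ra
+2\la\psi,\sW^*\wt w\ra+\la\Xi\psi,\psi\ra\big)ds .
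\]
The process $\sF\psi$ is admissible. The difference
$R\sF\psi-\sW\psi=(RR^\flat-I)\sW(1-\pi_0)\psi$ has zero $u_2$-rows and zero
conditional mean given $\cG_s$. So it is orthogonal to every admissible control,
including $\sF\psi$. Consequently
\begin{equation}\label{sqN}
\wt L^t(f;\wt w)=\la\Delta(t)f,f\ra+\E\int_t^T\la R\eta,\eta\ra ds,\qquad
\eta=\wt w+\sF\Psi\xi .
\end{equation}

The map $\wt w\mapsto\eta$ is an affine bijection of $\cW_t$, with uniform bounds in
both directions. To invert it, one solves \eqref{xi} with $\sA$ replaced by its
bounded perturbation $\sA-\sB\Xi\Psi$. The last form in \eqref{sqN} acts as $R$ on
$\cG$-adapted processes, and as $\iota^\top R\iota$ on their orthogonal complement in
$\cW_t$. Hence $\eta=0$ is the stationary point, and a regular solution on $[0,T]$
forces $\cM_0$ to be invertible.

\step{4}{Global solvability}
Conversely, let $H_0$ be invertible. By Propositions 2.1 and 2.2, there is
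$\delta_0>0$ with $\|\cM_tw\|\ge\delta_0\|w\|$ for all $t$.

(a) {\it Existence of $P$.} Fix $t>0$ and $j\notin\cO$. Let
$\chi_k=\int_0^t\phi_k\,dW_j$, where $(\phi_k)$ is orthonormal in $L^2(0,t)$. The
projection of $\chi_k$ onto the Gaussian space of $\nu|_{[0,t]}$ has squared norm
\[
\sum_{i\in\cO}\int_0^t\big(\E[\chi_k\la h_i,e(s)\ra]\big)^2ds .
\]
This tends to $0$, and so does $\E[\chi_ke(t)]$. Subtracting these projections from
one $\chi_k$ and normalizing, we obtain an $\cF_t$-measurable standard Gaussian $\chi$
that is independent of $(\cG_t,e(t))$.

Let $\cU'$ be the space of leader's controls adapted to the increments of $W$ after
$t$. Then $\cU_2^t=L^2(\cF_t)\otimes\cU'$. The operator of the form
$u\mapsto L^t(0;\iota u)$ is $I\otimes\cM''_t$, for some self-adjoint $\cM''_t$ on
$\cU'$. For $u\in\cU'$, the state generated by $\chi\iota u$ is $\chi$ times a
function of those increments. By \eqref{kal}, any control $(u_1,v,0)\in\cW_t$ and its
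state are measurable with respect to $\cG_t$, $e(t)$ and the same increments. The
centered variable $\chi$ is independent of all of these. Hence the $(u_1,v)$-components
of $\cM_t(\chi\iota u)$ vanish, and
\[
\|\cM''_tu\|=\|\cM_t(\chi\iota u)\|\ge\delta_0\|u\| .
\]
Steps 1--3 of Subsection 3.1 made no use of the block form of the coefficients. Apply
them to one fully informed controller, with coefficients $\bB\iota$, $\bD_j\iota$ and
$\iota^\top\bN\iota$. They give a unique solution of \eqref{ricP} with $R^\flat$
bounded. By Step 2 above, $\|\wt\cM_t\wt w\|\ge\delta_1\|\wt w\|$ for all $t$, with
some $\delta_1>0$.

(b) {\it Invertibility of $R$.} Put $\mathsf L\wt w=\wt S\pi_0\xi$, where $\xi(0)=0$.
Let $\omega$ be a deterministic control supported on an interval of length
$\varepsilon$. Then $\wt\cM_0\omega=R\omega+\mathsf L\omega+\mathsf L^*\omega$.
Duhamel's formula gives $\|\mathsf L\omega\|\le c\sqrt\varepsilon\|\omega\|$. By
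\eqref{energy},
$|\la\omega,\mathsf L\wt w\ra|\le c\sqrt\varepsilon\|\omega\|\|\wt w\|$. Thus
$\|R\omega\|\ge(\delta_1-c\sqrt\varepsilon)\|\omega\|$, and $R^{-1}$ is essentially
bounded.

(c) {\it Existence of $\Delta$.} Suppose that $\Delta$ exists on $[\tau,T]$. Then
\eqref{sqN} and \eqref{value} give, for $t\geq\tau$,
\[
\la\Delta(t)f,f\ra=-\la\wt\cM_t^{-1}\lambda,\lambda\ra,\qquad
\lambda(s)=\wt S\pi_0\Phi(s,t)f .
\]
So $\Delta$ is unique, and $\|\Delta(\tau)\|\le c$ independently of $\tau$. For
$t<\tau$, the part of \eqref{mild} over $[\tau,T]$ equals
$\E\la\Delta(\tau)\Phi(\tau,t)f,\Phi(\tau,t)f\ra$, which is at most $c|f|^2$ in
absolute value. The part over $[t,\tau]$ is quadratic in $\Delta$. On bounded sets its
size and its Lipschitz constant are $O(\tau-t)$. Both parts are weakly continuous in
$t$, by the continuity of $\Phi$. The contraction principle in the supremum norm
therefore extends $\Delta$ by a fixed amount. Starting from $\Delta(T)=0$, we reach
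$0$ in finitely many steps.

\step{5}{Truncation}
Replace $\fh,\sA,\sB$ by $\pi_k\fh,\pi_k\sA\pi_k,\pi_k\sB$. The operators $\sC_j$ leave
$\pi_k\fh$ invariant. Estimates \eqref{coer} and \eqref{energy} hold with the same
constants, and \eqref{ricD} becomes a matrix Riccati equation of size
$2n\binom{\ell+k}{k}$.

Let $\xi$ and $\xi^k$ solve \eqref{xi} and its truncation with the same $\wt w$. Let
them start either from $0$ at time $t$ or from $X_0$ at time $0$, so that
$\xi=\sW^*X$. Since $\sA$ does not lower degrees, $\pi_k\xi-\xi^k$ solves the truncated
equation with zero initial value, $b=0$ and
\[
b_j=\la h_j,\nabla\ra(\pi_{k+1}-\pi_k)\xi .
\]
By \eqref{decay}, $\|b_j\|^2\le c(k+1)\rho^{k+1}\|X\|^2$. Fix
$\vartheta\in(\sqrt\rho,1)$. By \eqref{energy},
\[
\|\pi_0(\xi-\xi^k)\|\le c\,\vartheta^k(|x_0|+\|\wt w\|),
\]
where the term $|x_0|$ is absent for the zero initial value. So the truncated Hessians
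differ from $\wt\cM_t$ by $O(\vartheta^k)$, uniformly in $t$. For large $k$ they are
uniformly invertible, and Steps 3 and 4(c) apply to the truncated problem. At time $0$
the linear terms of the two functionals differ by $O(\vartheta^k|x_0|)$. Hence so do
their stationary points.

\medskip
With Proposition 2.1, we have proved our main theorem.

\head{Theorem 3.2} {\it Assume (N) and (A1.1).

(i) System \eqref{ricP}, \eqref{ricD} has a regular solution on $[0,T]$ if and only if
$H_0$ is invertible. The solution is then unique.

(ii) If $H_0\gg0$, in particular under (A1.2), the game has a unique open-loop
Stackelberg equilibrium. It is given by
\begin{equation}\label{fbN}
(u_1^*,v^*,u_2^*)=\Theta X^*-\sF\Psi\xi^* ,
\end{equation}
where $X^*$ is the resulting solution of \eqref{X} with $X^*(0)=X_0$, and
$\xi^*=\sW^*X^*$ solves
\[
d\xi^*=(\sA-\sB\Xi\Psi)\xi^*\,dt+\sum_{j\in\cO}\sC_j\xi^*\,d\nu_j,\qquad\xi^*(0)=X_0 .
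\]
The follower's control is the first block of $-R^{-1}\pi_0\Psi\xi^*$, and so depends
only on his observations. The leader's cost is
$\frac12\la(P(0)+\Delta(0))X_0,X_0\ra$.

(iii) Under the hypothesis of (ii), the truncated matrix Riccati equation is solvable
on $[0,T]$ for all large $k$. The control $w^k$ given by the truncated form of
\eqref{fbN} satisfies $\|w^k-w^*\|\le c\,\vartheta^k|x_0|$, where $c$ and
$\vartheta<1$ do not depend on $k$.}

\head{Remark 3.4} If $h=0$ or $C_2=0$ in \eqref{swx}, then $Y$ and $\wt W$ generate
the same filtration. Theorem 3.1 then applies, and two matrix equations suffice.

\subsection{Necessity of an Infinite-Dimensional Filter}

Call a process {\it finitely realizable} if it equals $k(t)^\top y(t)$ almost
everywhere, where $y$ solves a finite-dimensional equation
$dy=a(t)y\,dt+b(t)y\,d\nu$. Here $y(0),a,b,k$ are deterministic and bounded. Affine
terms are covered by adding a constant coordinate. Linear filters with additive noise
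$dY$, such as those of \cite{SWX16}, are covered by adding the Kalman estimate of
$\theta$.

\head{Proposition 3.1} {\it The equilibrium control \eqref{track} of Example 1.2 is not
finitely realizable.}

\medskip\noindent{\it Proof.} In the original coordinates, $\Lambda=\tanh t$,
$A_e=-\Lambda$, $\gamma_1=1$ and $\gamma_2=-\Lambda$. Put
$\xi(t,z)=\E[x_1\mathcal E(t,z)|\cG_t]=\sum_k\xi_k(t)z^k/k!$. The computation leading
to \eqref{xi} gives, coefficient by coefficient,
\begin{equation}\label{ex}
d\xi=(-\Lambda z\,\partial_z\xi+z\xi-\Lambda z)dt+(\partial_z\xi+1)d\nu,\qquad\xi(0)=0 .
\end{equation}
Suppose that $u_1^*$ is realized by $y$. Add the coordinates $1$ and $x_2$ to $y$, and
let $V_t\subset L^2(\cG_t)$ be the span of the coordinates of $y(t)$. By
\eqref{track}, $\xi_0(t)\in V_t$ for a.e.\ $t$.

Assume that $\xi_k(t)\in V_t$ for a.e.\ $t$. The equation for $y$ is linear with
deterministic coefficients. Hence, for a.e.\ $\varepsilon>0$,
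\[
\varepsilon^{-1}\E\big[\xi_k(t+\varepsilon)(\nu(t+\varepsilon)-\nu(t))\,\big|\,\cG_t\big]
\in V_t .
\]
By \eqref{ex}, this converges in $L^2$ to $\xi_{k+1}(t)+\mathbf 1_{k=0}$ as
$\varepsilon\downarrow0$. By induction, there is $t>0$ such that all $\xi_k(t)$ lie in
the finite-dimensional space $V_t$.

Let $q_k(s)$, $0<s<t$, be the kernel of the first Wiener chaos of $\xi_k(t)$ with
respect to $\nu$. These kernels are continuous, and the array $(q_k(s))_{k,s}$ has
finite rank. So the series $q(s,z)=\sum_kq_k(s)z^k/k!$, $0<s<t$, span a
finite-dimensional space.

We now compute them. Taking expectations in \eqref{ex} and integrating along the
characteristics $z=\mu\cosh s$, we find
\[
m(s,z):=\E\xi(s,z)=\tanh s-\int_0^s
\exp\Big(z\,\frac{\sinh s-\sinh r}{\cosh s}\Big)\frac{dr}{\cosh^2r}.
\]
By \eqref{ex} again, $q(s,\cdot)$ is the value at time $t$ of the solution of
$\partial_rq=-\Lambda(r)z\,\partial_zq+zq$ that equals $\partial_zm(s,\cdot)+1$ at
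time $s$. Therefore
\[
e^{-\mu\sinh t}\,q(s,\mu\cosh t)=e^{-\mu\sinh s}
-\int_0^s\frac{\sinh s-\sinh r}{\cosh s\,\cosh^2r}\,e^{-\mu\sinh r}\,dr .
\]
The right side is the Laplace transform of a compactly supported signed measure whose
only atom is at $\sinh s$. These functions are linearly independent for distinct $s$,
which is a contradiction. \quad$\Box$

\section{Concluding Remarks}

Once the follower's optimality condition is absorbed into a Lagrangian, the game
becomes one indefinite LQ problem. Its Riccati equations are solvable exactly when its
Hessians are uniformly invertible, and standard weights guarantee this. For model
\eqref{swx} we thus have a feedback form of the equilibrium over the whole range of
coefficients. The filter is finite-dimensional when $h=0$ or $C_2=0$, and in general
it cannot be replaced by a finite-dimensional linear one.

We have not treated random coefficients, for which \eqref{ricB} becomes a backward
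stochastic equation. Under (N) we have kept three features of \cite{SWX16}: the leader
is fully informed, the observed signal is uncontrolled, and the controls do not
multiply the observation noise. Our proofs do not cover the removal of these
restrictions.

\end{document}
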